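\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\def\ord{\operatorname{ord}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[A short proof of singularity confinement]{A short proof of singularity confinement \\ for the pentagram map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pentagram map is a birational map on the space of twisted polygons in the projective plane. M. Glick proved that a generic singularity whose type is a progression of $m$ terms, with common difference 1 or 2, lasts exactly $m+1$ steps. We give a short proof of this theorem, starting from Schwartz's formula for one step of the map and from Dodgson's rule for determinants. With one further argument, the method also gives confinement for all the types of polygons with an even number of sides for which Glick conjectured it.
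\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}
The pentagram map of R. Schwartz \cite{S1} replaces a polygon by the one cut out by its shortest diagonals. It is a discrete integrable system \cite{OST,So}, and such systems tend to have \emph{confined} singularities \cite{GRP}: at a point where the map is undefined, a later iterate is defined again. Schwartz saw this happen in experiments, and M. Glick \cite{G2} proved it, with the exact number of steps, for two basic families of singularities. The aim of this paper is an elementary proof of Glick's theorem.

Fix $n\geq 3$. A \emph{twisted $n$-gon} is a sequence of points $A_i$ in the real projective plane, any four consecutive ones in general position, such that $A_{i+n}=\phi(A_i)$ for a fixed projective transformation $\phi$. Following \cite{G2}, we write $\mathcal{P}_n$ or $\mathcal{P}_n^*$ for the space of their projective equivalence classes, according to whether $i$ runs over $\Z$ or $\frac12+\Z$. The \emph{pentagram map} $T$ goes back and forth between these spaces. The $j$th vertex of $T(A)$ is the point where the diagonals $A_{j-3/2}A_{j+1/2}$ and $A_{j-1/2}A_{j+3/2}$ meet.

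Both spaces carry Schwartz's coordinates $x_1,\ldots,x_{2n}$, which are nonzero numbers indexed modulo $2n$. We work in these coordinates throughout. Define rational functions on $\mathcal{P}_n$ by
\begin{displaymath}
x_{j,k}=x_j\circ T^k, \qquad p_{j,k}=x_{j,k}\,x_{j+1,k}.
\end{displaymath}
All we need to know about $T$ is Schwartz's pair of formulas. We record the first of them and their product.

\begin{prop}[{\cite[(7)]{S2}}]
If $j+k$ is even then
\begin{equation}\label{step}
x_{j,k+1}=x_{j+1,k}\,\frac{p_{j+2,k}-1}{p_{j-2,k}-1}, \qquad p_{j,k+1}=p_{j,k}.
\end{equation}
\end{prop}

These equations can be solved for the $x_{j,k}$. So $T$ is birational, and no $p_{j,k}$ is identically 1. The iterate $T^k$ is \emph{singular} at $A$ if some $x_{j,k}$, written in lowest terms, has a denominator vanishing at $A$. By \eqref{step}, the singularities of $T$ come from the zeros of the functions
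\begin{displaymath}
u_i=x_{2i}x_{2i+1}-1 \qquad (i\in\Z).
\end{displaymath}
The set of $i$ modulo $n$ with $u_i(A)=0$ is the \emph{type} of $A$.

Glick's theorem \cite[Theorems 4.2 and 4.5]{G2} concerns types that are progressions of $m<n/3-1$ terms with common difference 2 or 1. It says that $T,\ldots,T^{m+1}$ are singular, that $T^{m+2}$ generically is not, and that the polygon which emerges has a prescribed pattern of concurrent sides. The proof in \cite{G2}, the only one we know of, starts from the cluster algebra formulas of \cite{G1}, which express $T^k$ through generating functions of order ideals. These are converted into sums over compatible pairs of alternating sign matrices by the bijections of \cite{EKLP}. One then studies the alternating sign matrices that avoid given positions.

Our proof needs no formula for the terms of such a sum. We express $T^k$ through Laurent polynomials $\tau_{j,k}$, each attached to a $k$ by $k$ array of the $u_i$, and use two properties. First, $\tau_{j,k}$ vanishes when a row or column of the array does, for reasons of homogeneity. Second, its term of degree $k$ in the $u_i$ is an ordinary determinant. By the pigeonhole principle, that determinant survives when fewer than $k$ of its variables are set to zero. The theorem follows, for both kinds of progression at once. The only results we import are \eqref{step} and the Desnanot--Jacobi identity.

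Several ingredients have a history. Dodgson's condensation \cite{D} was first applied to the pentagram map by Schwartz \cite{S2}, to explain the collapse of axis-aligned polygons. Glick developed this in \cite{G1} and \cite{G3}, and the latter paper uses the rescaling of rows and columns. Our $\tau_{j,k}$ are a renormalization of the $F$-polynomials of \cite{G1}, in the spirit of the quasi-periodic $T$-system of Kedem and Vichitkunakorn \cite{KV}. The Latin square in Proposition \ref{propNonzero} is a repackaging of the knight's paths of \cite[Lemma 3.6]{G2}. The final passage from vanishing and nonvanishing to confinement also follows \cite{G2}.

Section 2 establishes the fact about condensation that we need. Section 3 introduces the $\tau_{j,k}$ and their two properties, and Section 4 completes the proof of Glick's theorem. Section 5 is a supplement on types of arbitrary size. It reproves Glick's result for odd $n$ and establishes the confinement he conjectured for even $n$.

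As for notation, $[a,b]_k$ stands for $\{a,a+k,\ldots,b\}$, and
\begin{displaymath}
I_k=[-(k-1),k-1]_2.
\end{displaymath}
For $S\subseteq\Z$, we write $f|_S$ for the restriction of $f$ to the locus where $u_i=0$ for all $i\in S$. This locus is a torus, hence irreducible, and \emph{generic} refers to a nonempty Zariski open subset of it.

\section{Condensation background}
Consider an array $t_{a,b,k}$, where $k\geq-1$ and $a\equiv b\equiv k+1 \pmod 2$, obeying Dodgson's rule
\begin{equation}\label{dodgson}
t_{a,b,k+1}\,t_{a,b,k-1}=t_{a-1,b-1,k}\,t_{a+1,b+1,k}-t_{a-1,b+1,k}\,t_{a+1,b-1,k}.
\end{equation}
Call $k$ the \emph{level}, and abbreviate the entries on levels $-1$, $0$, $1$ by $v_{ab}$, $w_{ab}$, $z_{ab}$. We take the $v_{ab}$ and $w_{ab}$ to be independent indeterminates. By \eqref{dodgson} and induction, any two consecutive levels are algebraically independent, so they too can serve as initial data.

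Let $\Lambda=\Z[w^{\pm1}]$ and $R=\Lambda[v^{\pm1}]$ be the rings of Laurent polynomials in these variables. The elements
\begin{displaymath}
d_{ab}=v_{ab}z_{ab}=w_{a-1,b-1}w_{a+1,b+1}-w_{a-1,b+1}w_{a+1,b-1}
\end{displaymath}
are pairwise nonassociate primes in both rings. For $k\geq1$, the \emph{block} of $t_{a,b,k}$ is the $k$ by $k$ matrix $(z_{a+\alpha,b+\beta})_{\alpha,\beta\in I_k}$. Entries on level 0 have empty blocks. If $E$ is an integer matrix indexed like a block, put $z^E=\prod z_{ab}^{E_{ab}}$, and define $v^E$ and $d^E$ likewise. Write $E=E^+-E^-$ for the decomposition into positive and negative parts.

The next statement is a weak form of a formula of Robbins and Rumsey \cite{RR}, and it can be proved directly. The coprimality argument in the first half of the proof is the standard one for Laurent phenomena, cf.\ \cite{Ga,FZ}.

\begin{prop}\label{propExpand}
Each entry $t$ on level $k\geq1$ is a finite sum
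\begin{equation}\label{expand}
t=\sum_E c_E\,z^{E^+}v^{E^-}, \qquad c_E\in\Lambda,
\end{equation}
over integer matrices $E$, indexed like the block of $t$, whose rows and columns all sum to $1$. In particular $t\in R$. For every permutation matrix $E$, the value of $c_E$ at $w=1$ is $\det E$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\geq2$. The induction hypothesis, with levels 0 and 1 as initial data, shows that $t$ is a Laurent polynomial in $w$ and $z$.

We first check that $t\in R$. This is clear for $k=2$. For $k=3$ we may take $t=t_{0,0,3}$. Modulo $z_{00}R$ we have $t_{\alpha,\beta,2}\equiv-\alpha\beta\, z_{2\alpha,0}\,z_{0,2\beta}/w_{\alpha\beta}$ for $\alpha,\beta=\pm1$, and so
\begin{displaymath}
z_{00}\,t\equiv z_{2,0}\,z_{-2,0}\,z_{0,2}\,z_{0,-2}\left(\frac1{w_{-1,-1}w_{1,1}}-\frac1{w_{-1,1}w_{1,-1}}\right).
\end{displaymath}
The last factor is a multiple of $d_{00}=v_{00}z_{00}$, whence $t\in R$.

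For $k\geq4$, the only primes of $R$ that can occur in the denominator of $t$ are the $d_{ab}$. But $t$ is also a Laurent polynomial in levels 2 and 3, so it is enough that $d_{ab}$ divide no entry $t'$ on those levels. In the expansion \eqref{expand} of $t'$, choose a permutation matrix $E$ that does not use the position $(a,b)$. The coefficient of $v^{-E}$ in $t'\in\Lambda[v^{\pm1}]$ is $c_Ed^E$. The prime $d_{ab}$ does not divide $d^E$. Nor does it divide $c_E$, because it vanishes at $w=1$ and $c_E$ does not. Hence $t\in R$.

Now let $Z$ be the block of $t$, and look at the instance of \eqref{dodgson} that computes $t$. In each product on the right, the block of one factor omits the first row of $Z$ and the block of the other omits the last. The block of the entry we divide by omits both. The same is true of columns. By induction, then, $t$ as a function of $w$ and $z$ involves only the $z_{ab}$ in $Z$, and is homogeneous of degree 1 in each row and each column of $Z$. That is,
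\begin{displaymath}
t=\sum_E f_E\,z^E=\sum_E f_E\,d^E\,v^{-E}, \qquad f_E\in\Lambda,
\end{displaymath}
where the rows and columns of each $E$ sum to 1. Since $t\in R$, each $f_Ed^E$ lies in $\Lambda$. Therefore $f_E=c_Ed^{E^-}$ with $c_E\in\Lambda$, which gives \eqref{expand}.

Finally, the determinants of the blocks are nonzero and satisfy \eqref{dodgson}, with the value 1 on level 0. This is the Desnanot--Jacobi identity. So $t=\det Z$ at $w=1$, and the last assertion follows.
\end{proof}

\section{The $\tau$-polynomials}
Define Laurent monomials $\sigma_j$ in $x_1,\ldots,x_{2n}$, for all $j\in\Z$, by
\begin{displaymath}
\sigma_1=\cdots=\sigma_5=1, \qquad \sigma_{j-3}\,\sigma_{j+2}=x_j\,\sigma_{j-2}\,\sigma_{j+1}.
\end{displaymath}
Substitute $\sigma_{a+2b}$ for each $v_{ab}$ and $w_{ab}$. These initial data are invariant under $(a,b)\mapsto(a+4,b-2)$, so $t_{a,b,k}\in R$ becomes a Laurent polynomial that depends only on $j=a+2b$ and $k$. Call it $\tau_{j,k}$. It is defined when $j+k$ is odd, and \eqref{dodgson} becomes
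\begin{equation}\label{taurec}
\tau_{j,k+1}\,\tau_{j,k-1}=\tau_{j-3,k}\,\tau_{j+3,k}-\tau_{j-1,k}\,\tau_{j+1,k}.
\end{equation}

\begin{prop}
None of the $\tau$-polynomials is zero. For $k\geq0$ and $j+k$ even,
\begin{gather}
x_{j,k}=\frac{\tau_{j-3,k}\,\tau_{j+2,k-1}}{\tau_{j+1,k}\,\tau_{j-2,k-1}},
\qquad
x_{j+1,k}=\frac{\tau_{j+3,k}\,\tau_{j-2,k-1}}{\tau_{j-1,k}\,\tau_{j+2,k-1}},
\label{xtau}\\
p_{j,k}=\frac{\tau_{j-3,k}\,\tau_{j+3,k}}{\tau_{j-1,k}\,\tau_{j+1,k}}
=1+\frac{\tau_{j,k+1}\,\tau_{j,k-1}}{\tau_{j-1,k}\,\tau_{j+1,k}}.
\label{ptau}
\end{gather}
\end{prop}

\begin{proof}
For $k=0$, \eqref{xtau} is the definition of the $\sigma_j$. Suppose it holds for $k$, with all factors nonzero. Multiplying its two equations and using \eqref{taurec} gives \eqref{ptau}. As $p_{j,k}\not\equiv1$, we get $\tau_{j,k+1}\not\equiv0$. Substitution in \eqref{step} now yields
\begin{displaymath}
x_{j,k+1}=\frac{\tau_{j+2,k+1}\,\tau_{j-3,k}}{\tau_{j-2,k+1}\,\tau_{j+1,k}},
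\qquad
x_{j+1,k+1}=\frac{p_{j,k}}{x_{j,k+1}}=\frac{\tau_{j-2,k+1}\,\tau_{j+3,k}}{\tau_{j+2,k+1}\,\tau_{j-1,k}},
\end{displaymath}
which is \eqref{xtau} for $k+1$.
\end{proof}

By \eqref{ptau}, $\tau_{2i,1}$ is $u_i$ times a Laurent monomial. The block of $\tau_{j,k}$ consists of the $\tau_{2i,1}$ with $i$ running through the \emph{index array}
\begin{equation}\label{array}
\left(\frac{j+\alpha}{2}+\beta\right)_{\alpha,\beta\in I_k}=(h+a+2b)_{0\leq a,b<k},
\qquad h=\frac{j-3(k-1)}{2}.
\end{equation}

\begin{prop}\label{propZero}
If $S$ contains a row or a column of \eqref{array}, then $\tau_{j,k}|_S\equiv0$.
\end{prop}

\begin{proof}
Each $E$ in \eqref{expand} has a positive entry in that row or column, so each term vanishes.
\end{proof}

To prove nonvanishing we expand around $u=0$. Take $u_i$ and $\xi_i=x_{2i+1}$, with $i$ modulo $n$, as coordinates. Each $\tau_{j,k}$ is then a power series in $u$ whose coefficients are Laurent polynomials in $\xi$. Let $g_i$ be the value of $1/\sigma_{2i}$ at $u=0$, a Laurent monomial in $\xi$. With $h$ as in \eqref{array}, put
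\begin{displaymath}
s_i=g_iu_i, \qquad D_{j,k}=\det(s_{h+a+2b})_{0\leq a,b<k}.
\end{displaymath}

\begin{lem}\label{lemLead}
For $k\geq1$, all terms of $\tau_{j,k}-D_{j,k}$ have degree greater than $k$ in $u$.
\end{lem}

\begin{proof}
At $u=0$, \eqref{ptau} gives $\sigma_{j-3}\sigma_{j+3}=\sigma_{j-1}\sigma_{j+1}$ for all even $j$. Since $\sigma_1=\sigma_3=\sigma_5=1$, all of level 0 equals 1 there. By \eqref{ptau} again, the linear term of $\tau_{2i,1}$ is $s_i$.

In \eqref{expand} the entries of $E^+$ sum to more than $k$ unless $E^-=0$, that is, unless $E$ is a permutation matrix. So only permutation matrices contribute in degree at most $k$. They contribute $D_{j,k}$, because $c_E=\det E$ at $w=1$.
\end{proof}

\begin{prop}\label{propNonzero}
Suppose that $3k-2\leq n$, and that fewer than $k$ of the integers $h,h+1,\ldots,h+3k-3$ lie in $S+n\Z$. Then $\tau_{j,k}|_S\not\equiv0$.
\end{prop}

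\begin{proof}
Give the integer $h+r$, for $0\leq r\leq3k-3$, the color $\kappa(r)\in\Z/k\Z$, where
\begin{displaymath}
\kappa(2q)=q, \qquad \kappa(2q+1)=q+\lceil k/2\rceil.
\end{displaymath}
Then $\kappa(a+2b)=\kappa(a)+b$, and $\kappa(0),\ldots,\kappa(k-1)$ are distinct. So every color occurs once in each row and each column of \eqref{array}. For $h=0$ and $k=4$, the array and its Latin square of colors are
\begin{displaymath}
\begin{pmatrix} 0&2&4&6\\ 1&3&5&7\\ 2&4&6&8\\ 3&5&7&9 \end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix} 0&1&2&3\\ 2&3&0&1\\ 1&2&3&0\\ 3&0&1&2 \end{pmatrix}.
\end{displaymath}

One of the $k$ colors is not taken on $S+n\Z$. The colored integers are distinct modulo $n$, so we may set $u_i=1$ for the $i$ of this color and set the remaining $u$-variables to 0. Then $u_i=0$ on $S$, and $D_{j,k}$ is plus or minus a product of $g_i$'s. Thus $D_{j,k}|_S\not\equiv0$, and Lemma \ref{lemLead} finishes the proof.
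\end{proof}

\section{Singularity patterns}
Label the side joining $A_{j-1/2}$ and $A_{j+1/2}$ by $j$. For $i\in\frac12\Z$, the locus $x_{2i}x_{2i+1}=1$ in $\mathcal{P}_n$ or $\mathcal{P}_n^*$ is called $X_i$ if $i$ labels a vertex, and $Y_i$ if $i$ labels a side. The first condition says that vertices $i-2$, $i$, $i+2$ are collinear, and the second that sides $i-2$, $i$, $i+2$ are concurrent \cite[Lemma 7.2]{G1}. Put
\begin{displaymath}
X_S=\bigcap_{i\in S}X_i, \qquad Y_S=\bigcap_{i\in S}Y_i.
\end{displaymath}
Shifting all labels by $\frac12$ exchanges $\mathcal{P}_n$ and $\mathcal{P}_n^*$, so nothing is lost by starting in $\mathcal{P}_n$.

\begin{thm}[{Glick \cite[Theorems 4.2 and 4.5]{G2}}]\label{thmMain}
Let $1\leq m<n/3-1$ and $i\in\frac12\Z$. Let $S$ and $S'$ be the progressions
\begin{align*}
i+I_m&=[i-(m-1),\,i+(m-1)]_2,\\
i+\tfrac12I_m&=\left[i-\tfrac12(m-1),\,i+\tfrac12(m-1)\right]_1
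\end{align*}
in either order, and suppose $S\subseteq\Z$. Then:
\begin{enumerate}
\item $T^{m+2}$ is nonsingular at generic $A\in X_S$;
\item $T^{m+2}(A)\in Y_{S'}$ for such $A$;
\item $T^k$ is singular at every point of $X_S$ for $1\leq k\leq m+1$.
\end{enumerate}
\end{thm}

Part (1) turns out not to depend on the shape of $S$.

\begin{lem}\label{lemConf}
Let $S$ be any set of $m<n/3-1$ integers. Then $\tau_{j,k}|_S\not\equiv0$ for $k\in\{m+1,m+2\}$ and $j+k$ odd. Consequently, at generic $A\in X_S$ all coordinates of $T^{m+2}$ are defined and nonzero.
\end{lem}

\begin{proof}
We have $|S|<k$ and $3k-2\leq3m+4\leq n$, so Proposition \ref{propNonzero} applies. By \eqref{xtau}, the $2n$ coordinates of $T^{m+2}$ are ratios of products of these polynomials.
\end{proof}

\begin{lem}\label{lemSing}
For $S$ and $S'$ as in the theorem, $\tau_{j,m}|_S\equiv0$ whenever $j/2\in S'$.
\end{lem}

\begin{proof}
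If $S=i+I_m$ then $j/2=i-\alpha/2$ with $\alpha\in I_m$, and $S$ is row $\alpha$ of \eqref{array}. If $S=i+\frac12I_m$ then $j/2=i-\beta$ with $\beta\in I_m$, and $S$ is column $\beta$. Apply Proposition \ref{propZero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Part (1) is contained in Lemma \ref{lemConf}. For (2), let $j/2\in S'$, so that $j+m$ is odd. By \eqref{step} and \eqref{ptau},
\begin{displaymath}
p_{j,m+2}=p_{j,m+1}=1+\frac{\tau_{j,m+2}\,\tau_{j,m}}{\tau_{j-1,m+1}\,\tau_{j+1,m+1}}.
\end{displaymath}
By the two lemmas this equals 1 at generic $A\in X_S$, and hence wherever $T^{m+2}$ is defined on $X_S$.

For (3), take $j=2\max S'$. The index array of $\tau_{j,m}$ begins at $h=\min S$, so that of $\tau_{j+4,m}$ lies in $[h+2,h+3m-1]_1$. The integers in this interval are distinct modulo $n$, and none is congruent to $h$. At most $m-1$ of them lie in $S+n\Z$, so $\tau_{j+4,m}|_S\not\equiv0$ by Proposition \ref{propNonzero}. Therefore, at generic $A\in X_S$, the fraction
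\begin{displaymath}
x_{j+2,m+1}=\frac{\tau_{j-1,m+1}\,\tau_{j+4,m}}{\tau_{j+3,m+1}\,\tau_{j,m}}
\end{displaymath}
has a nonzero numerator and a zero denominator. So $T^{m+1}$ is singular at $A$. Its singular locus is closed, and thus contains $X_S$.

For $2\leq k\leq m$, apply this conclusion to the set $S_0$ of the first $k-1$ terms of $S$, and note that $X_S\subseteq X_{S_0}$. For $k=1$, pick $r\in S$. By \eqref{step}, $x_{2r+2,1}=x_{2r+3}\,u_{r+2}/u_r$, which is singular on $X_r\supseteq X_S$.
\end{proof}

\section{Types of arbitrary size}
The proof of Glick's theorem is now complete. The determinants $D_{j,k}$ also control types that fill almost the whole polygon.

\begin{thm}\label{thmBig}
Let $S\subsetneq[1,n]_1$. If $n$ is even, assume that $S$ contains neither $[1,n-1]_2$ nor $[2,n]_2$. Then $T^{n+1}$ is nonsingular at generic $A\in X_S$.
\end{thm}

For odd $n$ this is \cite[Corollary 4.8]{G2}. For even $n$ it gives the confinement, and the bound on its duration, that \cite[Conjecture 4.9]{G2} predicts for these types. We make no claim about the excluded types.

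By \eqref{xtau}, it suffices to show that $\tau_{j,k}|_S\not\equiv0$ for $k=n$ and $k=n+1$. Enlarging $S$ only strengthens this statement. So assume from now on that $S$ omits exactly one residue if $n$ is odd, and exactly one residue of each parity if $n$ is even.

\begin{lem}\label{lemDets}
The determinants $D_{j,k}$, with $j+k$ odd, satisfy:
\begin{enumerate}
\item $D_{j,n+1}\equiv0$ for all $j$;
\item $D_{j,n}|_S\not\equiv0$ for all $j$;
\item $D_{j,n-1}|_S\equiv0$ for at least $|S|$ of any $n$ successive values of $j$.
\end{enumerate}
\end{lem}

\begin{proof}
At $u=0$, \eqref{xtau} gives $g_{i+1}=\xi_ig_{i-1}$. Hence $s_{i+n}=\mu_is_i$, where $\mu_i=g_{i+n}/g_i$ depends only on the parity of $i$. The last row of the matrix of $D_{j,n+1}$ is therefore $\mu_h$ times the first, which proves (1).

Let $M=(s_{h+a+2b}|_S)_{0\leq a,b<n}$. If $n$ is odd, $M$ has exactly one nonzero entry in each row and column. If $n$ is even, each row has two nonzero entries, in some pair of columns $b$ and $b+n/2$, and their ratio is $\mu_{h+a}$. Each such pair of columns is used by two rows, of opposite parity. The resulting 2 by 2 submatrix is invertible, because $\mu_0=\xi_1\xi_3\cdots\xi_{n-1}$ differs from $\mu_1=\xi_2\xi_4\cdots\xi_n$. In both cases, up to reordering rows and columns, $M$ is a direct sum of invertible matrices with no zero entries. This proves (2).

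If $h+3(n-1)\in S+n\Z$, the lower right entry of $M$ is zero, so the last row and last column belong to different summands. Deleting them leaves a matrix of rank $n-2$. The condition holds for $|S|$ of any $n$ consecutive values of $h$, which proves (3).
\end{proof}

Part (1) means that Lemma \ref{lemLead} alone cannot show $\tau_{j,n+1}|_S\not\equiv0$. We bound its order of vanishing by means of an invariant volume form, a standard device in birational geometry. Give $u_i$ weight 2 for $i\in S$ and weight 1 for the other residues, and give the $\xi_i$ weight 0. Let $\ord f$ be the least weight of a term of a polynomial or power series $f$, and extend $\ord$ to a valuation on rational functions. By Lemmas \ref{lemLead} and \ref{lemDets},
\begin{equation}\label{orders}
\ord\tau_{j,n+1}\geq n+2, \qquad \ord\tau_{j,n}=n, \qquad \ord\tau_{j,n-1}\geq n-1,
\end{equation}
and the last inequality is strict for the $j$ in Lemma \ref{lemDets}(3).

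\begin{lem}\label{lemVolume}
Let $J=[j_0,j_0+2n-2]_2$ with $j_0+n$ even, and let $q_j=p_{j,n}-1$. Then
\begin{displaymath}
\sum_{j\in J}\ord q_j\leq n+|S|.
\end{displaymath}
\end{lem}

\begin{proof}
Let $\omega_k=\bigwedge_{j=1}^{2n}d\log x_{j,k}$. Up to sign, it is the wedge of the forms $d\log p_{j,k}\wedge d\log x_{j+1,k}$ over the $j$ modulo $2n$ with $j+k$ even. By \eqref{step}, this wedge is unchanged when $p_{j,k}$ is replaced by $p_{j,k+1}$ and $x_{j+1,k}$ by $x_{j,k+1}$. So $\omega_{k+1}=\pm\omega_k$. The equation $\omega_n=\pm\omega_0$ reads
\begin{displaymath}
\Delta\prod_{j\in J}\frac{q_j}{p_{j,n}}=\pm\prod_{i=1}^n\frac{u_i}{1+u_i},
\end{displaymath}
where $\Delta$ is the Jacobian determinant of the $\log q_j$ and $\log x_{j+1,n}$, $j\in J$, with respect to the $\log u_i$ and $\log\xi_i$.

Each entry of the Jacobian matrix has the form $\delta f/f$, where $\delta$ is $u_i\,\partial/\partial u_i$ or $\xi_i\,\partial/\partial\xi_i$. These operators multiply monomials by constants. Hence $\ord(\delta f/f)\geq0$ for polynomials $f$, and so also for their quotients. Thus $\ord\Delta\geq0$. Moreover $\ord p_{j,n}=0$ by \eqref{ptau} and \eqref{orders}, while the right side has order $n+|S|$.
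\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBig}]
We have $\tau_{j,n}|_S\not\equiv0$ by Lemmas \ref{lemLead} and \ref{lemDets}(2). For $j\in J$, \eqref{ptau} gives
\begin{displaymath}
\ord q_j=\ord\tau_{j,n+1}+\ord\tau_{j,n-1}-2n.
\end{displaymath}
The bounds \eqref{orders}, the last of which is strict at least $|S|$ times, already make the sum of these orders at least $n+|S|$. By Lemma \ref{lemVolume}, we must have $\ord\tau_{j,n+1}=n+2$ for all $j\in J$.

Every term of $\tau_{j,n+1}$ has degree at least $n+2$ in $u$, by Lemmas \ref{lemLead} and \ref{lemDets}(1). So a term of weight $n+2$ involves no $u_i$ with $i\in S$, and $\tau_{j,n+1}|_S\not\equiv0$. Since $j_0$ was arbitrary, this covers all $j$.
\end{proof}

\end{document}
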